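\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[T1]{fontenc}
\definecolor{darkblue}{rgb}{0,0,0.7}
\usepackage[colorlinks=true,citecolor=darkblue,linkcolor=darkblue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\UNs}{U^N_\sigma}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Normal Reflection Subgroups, Term by Term]{Normal Reflection Subgroups, Term by Term}
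\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arreche and Williams refined the Orlik--Solomon fixed-space formula for a complex reflection group by a second variable attached to a normal reflection subgroup. We give a short proof of their theorem, for all Galois twists. We grade the polynomial ring separately by the invariants and by the harmonics of the subgroup. The resulting Molien sum specializes to their formula one group element at a time, so that neither the quotient group nor the invariant theory of cosets is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Exponents}
Shephard and Todd discovered that the degrees $d_1,\dots,d_r$ of a complex reflection group $G\subset\GL(V)$ can be read off from the dimensions $\fix_V(g):=\dim\ker(1-g|_V)$ of its fixed spaces~\cite{ST}:
\begin{equation}\label{eq:ST}
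\sum_{g\in G}q^{\fix_V(g)}=\prod_{i=1}^r(q+d_i-1).
\end{equation}
Their proof went through the classification. Solomon explained the identity by showing that the invariant differential forms are an exterior algebra over the invariant polynomials~\cite{Sol}. Their Poincar\'e series is therefore both a product and an average over $G$, and \eqref{eq:ST} is a limit of the resulting equality.

\subsection{Galois twists}
Let $\zeta_G$ be a root of unity of order $|G|$ and let $\sigma\in\Gal(\QQ(\zeta_G)/\QQ)$. The \defn{Galois twist} $V^\sigma$ is the $G$-module whose character is $\sigma$ applied to that of $V$. Thus, if $g$ has eigenvalues $\lambda_1(g),\dots,\lambda_r(g)$ on $V$, it has eigenvalues $\lambda_i(g)^\sigma$ on $V^\sigma$. Orlik and Solomon extended Solomon's argument to these modules~\cite[Theorem~3.3]{OS} and obtained
\begin{equation}\label{eq:OS}
\sum_{g\in G}\Biggl(\prod_{\lambda_i(g)\neq1}\frac{1-\lambda_i(g)^\sigma}{1-\lambda_i(g)}\Biggr)q^{\fix_V(g)}=\prod_{i=1}^r\bigl(q+e_i^G(V^\sigma)\bigr).
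\end{equation}
Here $e_i^G(M)$ denotes the exponents of a $G$-module $M$, recalled in Section~\ref{sec:CST}.

\subsection{Normal reflection subgroups}
A normal subgroup $N\trianglelefteq G$ generated by reflections gives rise to two more $G$-modules of dimension $r$: the orbit space $E=V/N$ and the Orlik--Solomon space $\UNs$ (see Definition~\ref{def:spaces}). Arreche and Williams used them to refine \eqref{eq:OS}, and in doing so explained the case-by-case identities of~\cite{Wil}.

\begin{theorem}[{\cite[Theorem~1.4]{AW}}]\label{thm:main}
For every complex reflection group $G\subset\GL(V)$ with $\dim V=r$, every normal reflection subgroup $N\trianglelefteq G$, and every $\sigma\in\Gal(\QQ(\zeta_G)/\QQ)$,
\[
\sum_{g\in G}\Biggl(\prod_{\lambda_i(g)\neq1}\frac{1-\lambda_i(g)^\sigma}{1-\lambda_i(g)}\Biggr)q^{\fix_V(g)}t^{\fix_E(g)}
=\prod_{i=1}^r\bigl(qt+e_i^N(V^\sigma)\,t+e_i^G(\UNs)\bigr),
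\]
where the exponents are indexed as in Definition~\ref{def:spaces}.
\end{theorem}

The proof in \cite{AW} computes the Poincar\'e series of $(S(V^*)\otimes\ext(\UNs)^*)^G$ in two ways. To write it as a product, it shows that $G/N$ is a reflection group, following \cite{BBR}, factors the harmonics of $G$, and transfers amenability from $V^\sigma$ to $\UNs$ \cite[Section~3]{AW}. When the series is written as a sum over $G$, the individual terms have the wrong limits. The sum is therefore regrouped into cosets of $N$, and each coset is evaluated by a case analysis that relies on an identity and an inequality of Bonnaf\'e, Lehrer, and Michel \cite[Theorem~3.1 and Proposition~3.2]{BLM}. The earlier proof for $\sigma=1$ in \cite{AW0} also proceeds by cosets.

Our proof has none of these steps. We stay with the space $S(V^*)\otimes\ext(V^\sigma)^*$ used for \eqref{eq:OS}, and only refine its grading. In the factorization $S(V^*)\simeq S(V^*)^N\otimes\cC_N$ into $N$-invariants and $N$-harmonics, we record the degree of the first factor by $x$ and that of the second by $y$. This multiplies each term of Orlik and Solomon's sum by a ratio
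\[
\prod_{i=1}^r\frac{1-\epsilon_i(g)\,y^{d_i^N}}{1-\epsilon_i(g)\,x^{d_i^N}},
\]
where the $\epsilon_i(g)$ are the eigenvalues of $g$ on $E$. For $y=x^t$ and $x\to1$, the ratio tends to $t^{\fix_E(g)}$, which is exactly the factor we want. The only results quoted are the two classical theorems behind \eqref{eq:OS}, both of which are also used in \cite{AW}.

Several ingredients are borrowed. The method of computing a Poincar\'e series twice is that of \cite{Sol,OS}. Our series turns out to equal the one in \cite[Section~3.4]{AW}, and both its product formula and the substitution $y=x^t$ appear there. Specializing the exterior variable to minus a power of $x$ is familiar from the theory of parking spaces \cite{BR,IO}. What is new is the expansion of the series in Proposition~\ref{prop:sum}, together with the direct derivation of the product in Proposition~\ref{prop:product}.

\subsection{Organization}
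Section~\ref{sec:invariants} states the two classical theorems. Section~\ref{sec:normal} introduces the refined Poincar\'e series and computes it twice, and Section~\ref{sec:proof} takes the limit. Section~\ref{sec:example} compares the two proofs on a cyclic group.

\section{Invariant Theory of Reflection Groups}\label{sec:invariants}

Let $V$ be a complex vector space of dimension $r$, and let $S:=S(V^*)$. In this section $W\subset\GL(V)$ is any \defn{complex reflection group}, that is, any finite group generated by elements that fix a hyperplane pointwise. It need not be irreducible. We will take both $W=N$ and $W=G$.

\subsection{The Chevalley--Shephard--Todd theorem}\label{sec:CST}
Let $\cC_W$ be a graded $W$-stable complement in $S$ to the ideal generated by the homogeneous $W$-invariants of positive degree. The harmonic polynomials are one such complement.

\begin{theorem}[\cite{Che,ST}]\label{thm:CST}
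The ring $S^W$ is a polynomial algebra on $r$ homogeneous generators, whose degrees satisfy $d_1^W\cdots d_r^W=|W|$. Multiplication $S^W\otimes\cC_W\to S$ is bijective, and $\cC_W$ affords the regular representation of $W$.
\end{theorem}

Hence, for any finite-dimensional $W$-module $M$,
\begin{equation}\label{eq:free}
(S\otimes M^*)^W=S^W\otimes(\cC_W\otimes M^*)^W
\end{equation}
is a free $S^W$-module on $\dim M$ homogeneous generators. Their degrees, with $M^*$ placed in degree zero, are the \defn{$M$-exponents} $e_i^W(M)$. The exponents of a direct sum are those of its summands taken together.

\subsection{The Orlik--Solomon theorem}
The algebra $S\otimes\ext M^*$ is graded by \defn{polynomial degree} in $S$ and by \defn{exterior degree} in $\ext M^*$.

\begin{theorem}[{\cite[Theorem~3.1 and Corollary~3.2]{OS}}]\label{thm:OS}
Let $M$ be a Galois twist of the $W$-module $V$. Then $(S\otimes\ext M^*)^W$ is the exterior algebra over $S^W$ of the free module $(S\otimes M^*)^W$. In other words, if $w_1,\dots,w_r$ is any $S^W$-basis of $(S\otimes M^*)^W$, then the $2^r$ products $w_{i_1}\cdots w_{i_p}$ with $i_1<\dots<i_p$ form an $S^W$-basis of $(S\otimes\ext M^*)^W$.
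\end{theorem}

\section{Normal Reflection Subgroups}\label{sec:normal}

Fix $G$, $N$, and $\sigma$ as in Theorem~\ref{thm:main}, and abbreviate
\[
R:=S^N,\qquad M:=V^\sigma,\qquad \Omega:=S\otimes\ext M^*.
\]
The restriction of $M$ to $N$ is the twist of $V$ by the restriction of $\sigma$, so Theorem~\ref{thm:OS} applies to $M$ for both groups.

\subsection{Invariants and harmonics}
Let $R_+\subset R$ be the ideal of polynomials with no constant term. Since $N$ is normal, $G$ preserves $R$ and $R_+$. By Maschke's theorem there are graded $G$-stable subspaces $\cC=\cC_N$ and $E^*$ with
\[
S=R_+S\oplus\cC\qquad\text{and}\qquad R_+=R_+^2\oplus E^*,
\]
and they are unique up to isomorphism of graded $G$-modules. A homogeneous basis of $E^*$ is a minimal set of generators of the polynomial ring $R$. Therefore $R=S(E^*)$, and the degrees of such a basis are the $d_i^N$ (cf.~\cite[Example~2.4]{BLM}).

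\begin{definition}\label{def:spaces}
The $G$-module $E=V/N$ is the dual of $E^*$. The \defn{Orlik--Solomon space} $U=\UNs$ is the dual of the $G$-module
\[
U^*:=(\cC\otimes M^*)^N=\bigoplus_{b\geq0}U_b^*,\qquad\text{where } U_b^*:=(\cC_b\otimes M^*)^N.
\]
By definition, $e_i^N(M)=b$ for exactly $\dim U_b$ indices $i$. We \defn{index} the $U$-exponents of $G$ so that, for these $i$, the $e_i^G(U)$ are the $U_b$-exponents of $G$.
\end{definition}

These are the modules and the indexing of \cite{AW}. We grade $\ext U^*$ by polynomial and exterior degree, with $U_b^*$ in bidegree $(b,1)$. The next lemma is an equivariant restatement of Theorem~\ref{thm:OS} for $N$ (cf.~\cite[Theorem~2.10]{BLM}).

\begin{lemma}\label{lem:N}
Multiplication in $\Omega$ defines a $G$-equivariant isomorphism of $R$-algebras $\mu:R\otimes\ext U^*\to\Omega^N$. Moreover, $(\cC\otimes\ext M^*)^N\simeq\ext U^*$ as bigraded $G$-modules.
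\end{lemma}

\begin{proof}
By \eqref{eq:free}, a basis of $U^*$ is an $R$-basis of $(S\otimes M^*)^N$, so $\mu$ is bijective by Theorem~\ref{thm:OS} for $N$. It is equivariant because $G$ acts on $\Omega$ by algebra automorphisms. Theorem~\ref{thm:CST} also gives $\Omega^N=R\otimes(\cC\otimes\ext M^*)^N$. Hence $\ext U^*$ and $(\cC\otimes\ext M^*)^N$ are both isomorphic to the bigraded $G$-module $\Omega^N/R_+\Omega^N$.
\end{proof}

\subsection{Poincar\'e series}
As a $G$-module, $\Omega\simeq R\otimes\cC\otimes\ext M^*$. We give each of the three factors its own variable.

\begin{definition}\label{def:P}
The \defn{refined Poincar\'e series} of $\Omega^G$ is
\[
\cP(x,y,u):=\sum_{a,b,p\geq0}\dim\bigl(R_a\otimes\cC_b\otimes\ext^pM^*\bigr)^G\,x^ay^bu^p,
\]
where $R_a$ and $\cC_b$ are the components of degrees $a$ and $b$ in the grading of $S$.
\end{definition}

For $g\in G$, choose a homogeneous basis of $E^*$ consisting of eigenvectors of $g^{-1}$, and let $\epsilon_i(g)$ be the eigenvalue of the $i$-th vector, of degree $d_i^N$. Then $\epsilon_1(g),\dots,\epsilon_r(g)$ are the eigenvalues of $g$ on $E$.

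\begin{proposition}\label{prop:sum}
$\displaystyle\cP(x,y,u)=\frac1{|G|}\sum_{g\in G}\ \prod_{i=1}^r\frac{1+\lambda_i(g)^\sigma u}{1-\lambda_i(g)\,y}\cdot\frac{1-\epsilon_i(g)\,y^{d_i^N}}{1-\epsilon_i(g)\,x^{d_i^N}}.$
\end{proposition}

\begin{proof}
The graded traces of $g^{-1}$ on $R=S(E^*)$, on $S$, and on $\ext M^*$ are, respectively,
\[
\rho(x):=\prod_{i=1}^r\frac1{1-\epsilon_i(g)\,x^{d_i^N}},\qquad
\prod_{i=1}^r\frac1{1-\lambda_i(g)\,y},\qquad
\prod_{i=1}^r\bigl(1+\lambda_i(g)^\sigma u\bigr).
\]
Since $S\simeq R\otimes\cC$, the graded trace on $\cC$ is the middle expression divided by $\rho(y)$. So the term indexed by $g$ is the trigraded trace of $g^{-1}$ on $R\otimes\cC\otimes\ext M^*$. Averaging traces over $G$ gives the dimensions of the spaces of invariants.
\end{proof}

\begin{proposition}\label{prop:product}
$\displaystyle\cP(x,y,u)=\prod_{i=1}^r\frac{1+x^{e_i^G(U)}y^{e_i^N(M)}u}{1-x^{d_i^G}}.$
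\end{proposition}

\begin{proof}
Take $N$-invariants first. By Lemma~\ref{lem:N}, $\cP$ is the Poincar\'e series of the trigraded algebra $A:=(R\otimes\ext U^*)^G$, in which $x$ records the degree in $R$ and $y,u$ record the bidegree in $\ext U^*$. Since $N$ acts trivially on $U^*$, the part of $A$ of exterior degree one is
\[
A^1=\bigoplus_b(R\otimes U_b^*)^G=\bigoplus_b(S\otimes U_b^*)^G.
\]
Applying \eqref{eq:free} to each summand gives an $S^G$-basis $w_1,\dots,w_r$ of $A^1$ in which $w_i$ has tridegree $(e_i^G(U),e_i^N(M),1)$.

Now $\mu$ restricts to an isomorphism of $S^G$-algebras $A\to\Omega^G$ that carries $A^1$ onto $(S\otimes M^*)^G$. By Theorem~\ref{thm:OS} for $G$, the products $w_{i_1}\cdots w_{i_p}$ with $i_1<\dots<i_p$ therefore form an $S^G$-basis of $A$. These products are homogeneous in $A$, and their tridegrees give the numerator. The ring $S^G\subset R$ gives the denominator.
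\end{proof}

\begin{remark}
The $\mu(w_i)$ form a homogeneous $S^G$-basis of $(S\otimes M^*)^G$. Reading off their polynomial degrees gives
\[
e_i^G(V^\sigma)=e_i^N(V^\sigma)+e_i^G(\UNs)
\]
for the same indexing. This is the first identity of \cite[Theorem~1.3]{AW}, and it shows that Theorem~\ref{thm:main} becomes \eqref{eq:OS} at $t=1$.
\end{remark}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{restated}
With the indexing of Definition~\ref{def:spaces},
\[
\sum_{g\in G}\Biggl(\prod_{\lambda_i(g)\neq1}\frac{1-\lambda_i(g)^\sigma}{1-\lambda_i(g)}\Biggr)q^{\fix_V(g)}t^{\fix_E(g)}
=\prod_{i=1}^r\bigl(qt+e_i^N(V^\sigma)\,t+e_i^G(\UNs)\bigr).
\]
\end{restated}

\begin{proof}
Both sides are polynomials in $q$ and $t$, so we may take $q$ and $t$ to be positive integers. We compute the limit as $x\to1$ of the rational function $|G|\cdot\cP(x,x^t,-x^{qt})$ in two ways.

Each factor in Proposition~\ref{prop:sum} has a finite limit:
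\[
\frac{1-\lambda^\sigma x^{qt}}{1-\lambda x^t}\longrightarrow
\begin{cases}q&\text{if }\lambda=1,\\[2pt] \dfrac{1-\lambda^\sigma}{1-\lambda}&\text{if }\lambda\neq1,\end{cases}
\qquad\qquad
\frac{1-\epsilon x^{td}}{1-\epsilon x^d}\longrightarrow
\begin{cases}t&\text{if }\epsilon=1,\\ 1&\text{if }\epsilon\neq1.\end{cases}
\]
Exactly $\fix_V(g)$ of the $\lambda_i(g)$ and exactly $\fix_E(g)$ of the $\epsilon_i(g)$ equal $1$. So the term indexed by $g$ tends to the term indexed by $g$ on the left-hand side.

By Proposition~\ref{prop:product} and $|G|=d_1^G\cdots d_r^G$, the same function equals
\[
\prod_{i=1}^r d_i^G\cdot\frac{1-x^{qt+e_i^N(M)t+e_i^G(U)}}{1-x^{d_i^G}},
\]
which tends to the right-hand side.
\end{proof}

\section{An Example}\label{sec:example}

Let $G$ be the group of sixth roots of unity acting on $V=\CC$, let $N=\{\pm1\}$, and let $\sigma$ be complex conjugation. This is the example used in \cite[Section~7.1]{AW} to exhibit the need for cosets. There, the identity contributes $qt+t$ to the limit and every other element contributes $0$.

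Let $z$ and $z^\sigma$ span $V^*$ and $M^*$. Then $R=\CC[z^2]$, the space $\cC$ has basis $\{1,z\}$, and $U^*$ is spanned by the $G$-invariant $z\otimes z^\sigma$. Hence $e_1^N(M)=1$ and $e_1^G(U)=0$, and Propositions~\ref{prop:sum} and~\ref{prop:product} read
\[
\sum_{\lambda^6=1}\frac{1+\lambda^{-1}u}{1-\lambda y}\cdot\frac{1-\lambda^2y^2}{1-\lambda^2x^2}=6\cdot\frac{1+yu}{1-x^6}.
\]
Set $y=x^t$ and $u=-x^{qt}$, and let $x\to1$. The element $1$ contributes $qt$, the element $-1$ contributes $t$, and each of the other four contributes $(1-\lambda^{-1})/(1-\lambda)=-\lambda^{-1}$. These are precisely the six terms in Theorem~\ref{thm:main}, and they add up to $qt+t$.

\end{document}
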